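\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[centering]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\sing}{\mathrm{sing}}
\DeclareMathOperator{\poly}{poly}
\newcommand{\format}{O_{\cF}(1)}
\newcommand{\degree}{\poly_{\cF}(D)}

\title[A short proof of sharp cellular decomposition]{Presharp o-minimal structures and a short proof of sharp cellular decomposition}
\author{Claude}
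\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A presharp o-minimal structure assigns a format and a degree to each definable set, and bounds the number of components of a subset of the line in terms of them. Binyamini, Novikov and Zak proved that every such structure can be reduced to a sharply o-minimal structure with sharp cellular decomposition.

We give a short proof of their theorem, including the comparison with the star-filtration. The only results we quote are the classical cellular decomposition theorem and the basic properties of dimension. We construct a decomposition in which every cell is a connected component of a single set, of bounded format and of degree linear in the degree of the data. The sharp filtration is then defined in one step.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Notation}
Throughout, $\cS$ is an o-minimal expansion of the real field, and \emph{definable} means definable in $\cS$ with parameters. We write $\pi_n$ for the projection to the first $n$ coordinates, $X^c$ for the complement of $X$, and $\partial X:=\overline X\setminus X$ for its frontier. The fiber of $E\subset\R^{n+1}$ over $x\in\R^n$ is $E_x:=\{y:(x,y)\in E\}$. A set $C$ is \emph{compatible} with $X$ if $C\subset X$ or $C\subset X^c$.

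Formats and degrees range over $\N=\{1,2,\dots\}$, and a constant polynomial is counted as having degree $1$. The symbols $\format$ and $\poly_\cF(\cdot)$ stand for a constant and for a polynomial with nonnegative integer coefficients. Both depend only on $\cF$ once the structure and its filtration are fixed.

\subsection{About this paper}
Sharp o-minimality was introduced by Binyamini and Novikov \cite{BN} as a version of o-minimality with polynomial bounds. Its applications, such as the proof of Wilkie's conjecture \cite{BNZWilkie} and the theory of complex cells in \cite{BCN}, need cellular decompositions that obey these bounds. The main theorem of Binyamini, Novikov and Zak \cite{BNZ} says that such decompositions exist after a controlled change of the filtration, even under the weak \emph{presharp} axioms.

The only proof known to us is the one in \cite{BNZ}. It first establishes sharp smooth stratification, sharp definable choice, and a bound on connected components in every dimension. It then constructs cells by a double induction involving constant rank conditions and stratified fiber products. This step is sketched in \cite{BNZ}, with the details taken from the work of Binyamini and Vorobjov \cite{BV} on restricted sub-Pfaffian sets. Finally, the filtration is modified twice, by renormalizing formats and degrees and by means of structure trees.

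We replace this by three short steps.
\begin{enumerate}
\item Let $E\subset\R^{n+1}$ have finite fibers. The statement that $E_x$ moves continuously and without collisions, as $x$ varies near a point of a set $S$, is expressed by one formula that does not mention the size of $E_x$. Passing repeatedly to the locus where it fails gives $n$ subsets of $\R^n$, which play the role of a discriminant.
\item We apply this to pairwise unions of the sets where the given characteristic functions jump. One induction on the ambient dimension then produces the cells, counts them, and shows that each is a connected component of a set of low complexity.
\item We give a set degree $D$ if it is generated by at most $D$ of the original sets of degree $D$, where taking a connected component is one of the permitted operations. The sharp axioms then follow directly.
\end{enumerate}
No smoothness or definable choice is used, and the bound on connected components in higher dimension comes out as a consequence.

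Several ideas are borrowed. Measuring complexity through connected components, and recognizing a section over a cell as such a component, are due to \cite{BV}. Delineability and the scheme of projecting pairs and then lifting go back to Collins \cite{Collins}. Basu \cite[Theorem 2.5]{Basu} proved an o-minimal version for members of a fixed definable family, with constants depending on the family. Our regular points are a relative form of the normal and good points in the classical proof of uniform finiteness \cite[Chapter 3]{vdD}, and iterating a singular locus is the usual way to stratify, as in \cite[\S2]{BNZ}. The two observations in Lemma~\ref{lem:hull} are made in \cite[\S5]{BNZ} for structure trees. We add connected components to the operations, which is what makes the intermediate filtrations unnecessary.

Our argument alternates quantifiers freely. The presharp axioms allow this, but the sub-Pfaffian filtration from which \cite{BV} starts is not known to allow it. So we reprove the theorem of \cite{BNZ}, and not that of \cite{BV}.

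\subsection{Sharply o-minimal structures}
The definitions in this introduction are those of \cite{BNZ}.

\begin{defi}[Filtrations and reduction]
An \emph{FD-filtration} is a family $\Omega=\{\Omega_{\cF,D}\}_{\cF,D\in\N}$ of collections of definable sets that increases in each index and exhausts the definable sets. Members of $\Omega_{\cF,D}$ are said to have \emph{format} $\cF$ and \emph{degree} $D$. We write $\Omega\le\Omega'$, and call $\Omega$ \emph{reducible} to $\Omega'$, if $\Omega_{\cF,D}\subset\Omega'_{\format,\degree}$ for all $\cF,D$. Filtrations reducible to each other are \emph{equivalent}.
\end{defi}

It is convenient to admit the one-point space $\R^0$ and to put its two subsets in every $\Omega_{\cF,D}$. This affects none of the axioms below.

\begin{defi}[Presharp structures]
The pair $(\cS,\Omega)$ is \emph{presharp} if there are polynomials $P_\cF$ with nonnegative integer coefficients such that the following hold for all subsets $A\in\Omega_{\cF,D}$ and $A_i\in\Omega_{\cF_i,D_i}$ of $\R^\ell$.
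\begin{enumerate}
\item[(P1)] If $\ell=1$, then $A$ has at most $P_\cF(D)$ connected components.
\item[(P2)] $\ell\le\cF$.
\item[(P3)] $\pi_{\ell-1}(A),\ A^c,\ A\times\R,\ \R\times A\in\Omega_{\cF+1,D}$.
\item[(P4)] $A_1\cup A_2\in\Omega_{\max(\cF_1,\cF_2)+1,\,D_1+D_2}$.
\item[(P5)] $A_1\cap A_2\in\Omega_{\max(\cF_1,\cF_2)+1,\,D_1+D_2}$.
\item[(P6)] $\{p=0\}\in\Omega_{\ell,\deg p}$ for every $p\in\R[x_1,\dots,x_\ell]$.
\end{enumerate}
\end{defi}

\begin{defi}[Sharp structures]
The pair $(\cS,\Omega)$ is \emph{sharply o-minimal}, or \emph{sharp}, if it satisfies (P1), (P2), (P6), now called (\#1), (\#2), (\#6), together with the following.
\begin{enumerate}
\item[(\#3)] $\pi_{\ell-1}(A),\ A^c\in\Omega_{\cF,D}$, and $A\times\R,\ \R\times A\in\Omega_{\cF+1,D}$.
\item[(\#4)] $A_1\cup\dots\cup A_k\in\Omega_{\max\cF_i,\,\sum D_i}$ for every $k$.
\item[(\#5)] $A_1\cap\dots\cap A_k\in\Omega_{\max\cF_i,\,\sum D_i}$ for every $k$.
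\end{enumerate}
\end{defi}

Here is the main theorem. Sharp cellular decomposition is defined in \S\ref{sec:CD}, where a more precise version is stated.

\begin{thm}[\cite{BNZ}]\label{thm:show}
For every presharp structure $(\cS,\Omega)$ there is an FD-filtration $\Omega'$ with $\Omega\le\Omega'$ such that $(\cS,\Omega')$ is sharp and has sharp cellular decomposition.
\end{thm}

\begin{rem}
If one prefers to let formats and degrees start at $0$, the theorem remains true. Apply it to the positive indices, and then give $\emptyset\subset\R^\ell$ and $\R^\ell$ format $\ell$ and degree $0$ in $\Omega'$.
\end{rem}

From now on we fix a presharp structure $(\cS,\Omega)$. Let $N(\cF,D)$ be the largest number of connected components of a subset of $\R$ in $\Omega_{\cF,D}$. This function is nondecreasing in each variable, and $1\le N(\cF,D)\le P_\cF(D)$.

\subsection{Format and degree of first order formulae}
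The axioms (P3)--(P6) are mostly used through the following bookkeeping lemma (compare \cite[\S1.6]{BNZ}).

\begin{lem}\label{lem:formula}
Let $\psi(x_1,\dots,x_n)$ be a first order formula whose atoms have the form $p=0$, $p>0$ or $(u_1,\dots,u_m)\in A$, where the $p$ are real polynomials, the $u_j$ are variables, and the sets $A$ lie in $\Omega_{\cF,D}$. Then $\psi$ defines a set in $\Omega_{\cF+c,cD}$, where $c$ depends only on $n$, the length of $\psi$ and the degrees of the polynomials. In particular, $c$ does not depend on the sets $A$ or on the coefficients of the polynomials.
\end{lem}

\begin{proof}
We use induction on $\psi$, allowing any list $x=(x_1,\dots,x_n)$ that contains its free variables. The atom $p=0$ is covered by (P6), and $\{p>0\}$ is the projection of $\{(x,t):t^2p(x)=1\}$. The atom $(x_{i_1},\dots,x_{i_m})\in A$ defines the projection to $\R^n$ of
\[
(\R^n\times A)\cap\Big\{(x,y)\in\R^{n+m}:\sum_{j=1}^m(y_j-x_{i_j})^2=0\Big\},
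\]
to which (P3), (P5) and (P6) apply. Connectives are handled by (P3)--(P5). For $\exists t\,\psi'$, rename $t$ so that it differs from the $x_i$, apply the induction hypothesis to $\psi'$ with the list $(x,t)$, and project. Finally, $\forall$ is $\neg\exists\neg$.
\end{proof}

\subsection{Sharp cellular decomposition and $\Omega^*$}\label{sec:CD}
The only \emph{cell} in $\R^0$ is $\R^0$. A cell in $\R^{n+1}$ over a cell $C\subset\R^n$ is either the graph of a continuous definable function on $C$, or a \emph{band}
\[
\{(x,y)\in C\times\R:f(x)<y<g(x)\}
\]
between two such functions $f<g$, where $f\equiv-\infty$ and $g\equiv+\infty$ are allowed. Cells are connected. A \emph{cellular decomposition} of $\R^\ell$ is a finite partition $\cC$ into cells such that, if $\ell>0$, the projections of these cells form a cellular decomposition of $\R^{\ell-1}$. It is compatible with $X$ if all its cells are.

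Such a $\cC$ induces a cellular decomposition $\cC_m$ of $\R^m$ for every $m\ge0$. Its cells are the sets $\pi_m(C)$ if $m\le\ell$, and the sets $C\times\R^{m-\ell}$ if $m\ge\ell$, for $C\in\cC$.

We quote two classical facts, neither of which is quantitative.
\begin{enumerate}
\item[(A)] Any finitely many definable subsets of $\R^\ell$ admit a compatible cellular decomposition \cite[Chapter 3, (2.11)]{vdD}. In particular, connected components of definable sets are definable.
\item[(B)] The dimension of a finite union of definable sets is the largest of their dimensions, $\dim\R^n=n$, and $\dim\partial X<\dim X$ for every nonempty definable $X$ \cite[Chapter 4, (1.3) and (1.8)]{vdD}. Only the empty set has negative dimension.
\end{enumerate}

\begin{defi}
An FD-filtration has \emph{sharp cellular decomposition} (\#CD) if any $k$ subsets of $\R^\ell$ of format $\cF$ and degree $D$ admit a compatible cellular decomposition with at most $\poly_\cF(D,k)$ cells, each of format $\format$ and degree $\degree$.
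\end{defi}

This property is clearly preserved by equivalence. Note that the degree of the cells may not depend on $k$.

\begin{defi}[The star-filtration]
A set $X\subset\R^\ell$ belongs to $\Omega^*_{\cF,D}$ if $\ell\le\cF$ and $X$ is a finite union $\bigcup_\alpha\pi_\ell(X_\alpha^\circ)$, where $X_\alpha^\circ$ is a connected component of a set $X_\alpha\in\Omega_{\cF,D_\alpha}$ and $\sum_\alpha D_\alpha\le D$.
\end{defi}

The geometric content of the paper is the following statement.

\begin{thm}\label{thm:cells}
For every $\ell\ge0$ there is a constant $c=c(\ell)$ with the following property. Any subsets $X_1,\dots,X_k\in\Omega_{\cF,D}$ of $\R^\ell$, where $k\ge1$, admit a compatible cellular decomposition $\cC$ such that
\begin{enumerate}
\item $\cC$ has at most $c\,k^{2^\ell-1}N(\cF+c,cD)^\ell$ cells;
\item for $m\le\ell$, every cell of $\cC_m$ is a connected component of a set in $\Omega_{\cF+c,cD}$.
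\end{enumerate}
\end{thm}

From it we deduce the precise form of the main theorem of \cite{BNZ}, which contains Theorem~\ref{thm:show}.

\begin{thm}\label{thm:main}
There is an FD-filtration $\Omega'$, with $\Omega_{\cF,D}\subset\Omega'_{\cF,D}$ for all $\cF,D$, such that $(\cS,\Omega')$ is sharp, has \#CD, and $\Omega'$ is equivalent to $\Omega^*$. In particular, $\Omega\le\Omega^*$ and $\Omega^*$ has \#CD.
\end{thm}

\subsection{Effectivity}
The constant $c(\ell)$ is obtained by recursion on $\ell$, from Lemma~\ref{lem:formula} applied to explicit formulae. It is primitive recursive in $\ell$ and independent of the structure. Consequently, if $P_\cF$ is primitive recursive in $\cF$, then so are all the bounds and reductions in Theorem~\ref{thm:main}.

\subsection{Structure of this paper}
Sections~\ref{sec:delineability}, \ref{sec:cells} and \ref{sec:main} carry out the three steps above. Theorem~\ref{thm:cells} is proved in Section~\ref{sec:cells}, and Theorem~\ref{thm:main} in Section~\ref{sec:main}.

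\section{Delineability}\label{sec:delineability}

Let $E\subset\R^{n+1}$ be a definable set with finite fibers, and write
\[
E_x=\{e_1(x)<\dots<e_{m(x)}(x)\},\qquad m(x)\ge0.
\]

\begin{defi}
The set $E$ is \emph{delineable} over a nonempty set $C\subset\R^n$ if $m$ is constant on $C$ and each $e_j|_C$ is continuous. The functions $e_j|_C$ are then the \emph{sections} of $E$ over $C$.
\end{defi}

If $C$ is definable, so are the sections. If $C$ is connected, their graphs are the connected components of $E\cap(C\times\R)$, since they are finitely many disjoint connected sets that are closed in $C\times\R$.

\begin{prop}\label{prop:discriminant}
Let $E\subset\R^{n+1}$ have finite fibers and lie in $\Omega_{\cF,D}$. There are subsets $S_1,\dots,S_n\in\Omega_{\cF+c,cD}$ of $\R^n$, with $c$ depending only on $n$, such that $E$ is delineable over every nonempty connected set compatible with $S_1,\dots,S_n$.
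\end{prop}

\begin{proof}
Let $S\subset\R^n$ be definable. Call $a\in S$ \emph{regular in $S$} if $m|_S$ is constant near $a$ and the functions $e_1|_S,\dots,e_{m(a)}|_S$ are continuous at $a$. Let $S^\sing$ be the set of the remaining points of $S$.

\emph{Regularity is expressed by a fixed formula.} Consider the condition
\[
\Phi(a,x,\eps):\quad
\big(\forall y\in E_a\ \exists!\,z\in E_x\ \ |y-z|<\eps\big)\wedge
\big(\forall z\in E_x\ \exists y\in E_a\ \ |y-z|<\eps\big).
\]
Suppose that $\eps$ is so small that the intervals $(y-\eps,y+\eps)$, $y\in E_a$, are disjoint. Then $\Phi$ says that each of them contains exactly one point of $E_x$, and that $E_x$ has no other points. Equivalently, $m(x)=m(a)$ and $|e_j(x)-e_j(a)|<\eps$ for all $j$. Hence $a\in S$ is regular in $S$ if and only if
\begin{equation}\label{eq:regular}
\exists\eps_0>0\ \ \forall\eps\in(0,\eps_0)\ \ \exists\delta>0\ \ \forall x\in S\ \
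\big(|x-a|<\delta\to\Phi(a,x,\eps)\big).
\end{equation}
This is a formula in $E$ and $S$ whose shape depends only on $n$. In particular, $S^\sing$ is definable.

\emph{If $S\ne\emptyset$, then $\dim S^\sing<\dim S$.} By (A), take a cellular decomposition of $\R^{n+1}$ compatible with $E$ and $S\times\R$. Then $S$ is a union of cells $B_1,\dots,B_r$ of the induced decomposition of $\R^n$. As $E$ has finite fibers, the cells contained in $E$ are graphs. Disjoint continuous graphs over a connected base are ordered, so $E$ is delineable over each $B_i$. If $a\in S$ lies in none of the frontiers $\partial B_i$, then the cell containing $a$ is a neighborhood of $a$ in $S$, and so $a$ is regular in $S$. Thus $S^\sing\subset\bigcup_i\partial B_i$, and (B) gives the inequality.

Now put $S_0:=\R^n$ and $S_{i+1}:=S_i^\sing$. The dimension drops at each step until the set is empty, so $S_{n+1}=\emptyset$. By \eqref{eq:regular} and $n$ applications of Lemma~\ref{lem:formula}, the sets $S_1,\dots,S_n$ lie in $\Omega_{\cF+c,cD}$ with $c$ depending only on $n$.

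Let $C$ be nonempty, connected and compatible with these sets, and let $i\le n$ be the largest index with $C\subset S_i$. Then $C\cap S_{i+1}=\emptyset$, so every point of $C$ is regular in $S_i$. Therefore $m|_C$ is locally constant, hence constant, and each $e_j|_C$ is continuous.
\end{proof}

The auxiliary decomposition in this proof serves only to bound a dimension. Its complexity plays no role, because the sets $S_i$ do not depend on it.

\section{Cells as connected components}\label{sec:cells}

\begin{proof}[Proof of Theorem~\ref{thm:cells}]
We use induction on $\ell$. The case $\ell=0$ is trivial, so let $\ell=n+1$.

\medskip\noindent\textbf{Step 1: the base.}
Let $\chi_i$ be the characteristic function of $X_i$. By o-minimality, $\chi_i(x,\cdot)$ is a step function with finitely many jumps for every $x\in\R^n$. Using its one-sided limits, define
\begin{align*}
L_i&:=\{(x,y):\chi_i(x,y-0)\ne\chi_i(x,y)\},\\
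R_i&:=\{(x,y):\chi_i(x,y+0)\ne\chi_i(x,y)\},\\
T_i&:=\{x:\chi_i(x,-\infty)=1\}.
\end{align*}
The sets $L_i$ and $R_i$ have finite fibers. Counting the jumps from $-\infty$ up to $y$ gives
\begin{equation}\label{eq:parity}
\chi_i(x,y)\equiv\chi_i(x,-\infty)+\#\{z\le y:(x,z)\in L_i\}+\#\{z<y:(x,z)\in R_i\}\pmod 2.
\end{equation}
All three sets are given by fixed formulae in $X_i$. For example, $(x,y)\in L_i$ if and only if every interval $(y-\eps,y)$ contains a $z$ for which exactly one of $(x,z)$ and $(x,y)$ lies in $X_i$.

Let $\cE:=\{L_1,R_1,\dots,L_k,R_k\}$. Apply Proposition~\ref{prop:discriminant} to $E\cup E'$ for all $E,E'\in\cE$, including $E=E'$. Together with $T_1,\dots,T_k$, this yields at most $(4n+1)k^2$ subsets of $\R^n$. By the proposition and Lemma~\ref{lem:formula}, there is a constant $c_1$, depending only on $n$, such that $\Omega_{\cF+c_1,c_1D}$ contains these subsets, the members of $\cE$, and all fibers $E_x$ with $E\in\cE$.

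Let $\cC'$ be the decomposition of $\R^n$ that the induction hypothesis provides for these subsets. Put $c_2:=c(n)$, $\cF':=\cF+c_1+c_2$ and $D':=c_1c_2D$.

\medskip\noindent\textbf{Step 2: the cells.}
Fix $C\in\cC'$. Since $C$ is connected, every union $E\cup E'$ with $E,E'\in\cE$ is delineable over $C$. In particular, so is every $E\in\cE$.

Let $f$ be a section of $E$ and $g$ a section of $E'$ over $C$. The graph of $f$ is a connected subset of $(E\cup E')\cap(C\times\R)$, so it lies in one component. Thus $f$ is a section of $E\cup E'$, and likewise so is $g$. It follows that one of $f<g$, $f=g$, $f>g$ holds on all of $C$.

The distinct sections over $C$ of all members of $\cE$ can therefore be listed as $g_1<\dots<g_q$. Their graphs and the $q+1$ bands they bound partition $C\times\R$ into cells. Doing this for every $C\in\cC'$ gives a cellular decomposition $\cC$ of $\R^{n+1}$ with $\cC_n=\cC'$.

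On each cell over $C$, the first term on the right of \eqref{eq:parity} is constant because $C$ is compatible with $T_i$. The other two terms are constant because, over $C$, each of $L_i$ and $R_i$ is a union of graphs of some of the $g_j$. Hence $\cC$ is compatible with $X_1,\dots,X_k$.

Each fiber $E_x$ is a finite subset of $\R$ in $\Omega_{\cF',D'}$, so $q\le2kN(\cF',D')$. The number of cells of $\cC$ is thus at most
\[
c_2\big((4n+1)k^2\big)^{2^n-1}N(\cF',D')^n\cdot5kN(\cF',D'),
\]
which proves (1) for a suitable $c(n+1)$.

\medskip\noindent\textbf{Step 3: each cell is a component.}
For $m\le n$, assertion (2) is part of the induction hypothesis. Let $K\in\cC$ lie over $C\in\cC'$, and let $\widetilde C\in\Omega_{\cF',D'}$ be a set of which $C$ is a connected component. We choose a set $W\supset K$ as follows.
\begin{itemize}
\item If $K$ is the graph of a section of $E\in\cE$, let $W:=E$.
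\item If $K$ is a band, it is bounded by at most two of the $g_j$. For each of them choose a member of $\cE$ of which it is a section, and let $W$ be the complement of the union of the chosen sets. Then $K\subset W$, since a band meets no member of $\cE$.
\end{itemize}
By (P3)--(P5), the set $W\cap(\widetilde C\times\R)$ lies in $\Omega_{\cF+c,cD}$ for a constant $c$ depending only on $n$. Let $Y$ be its connected component containing $K$. We claim that $Y=K$.

The set $\pi_n(Y)$ is connected and satisfies $C\subset\pi_n(Y)\subset\widetilde C$, so it equals $C$. Thus $Y\subset W\cap(C\times\R)$. If $K$ is a graph, then $K$ is a component of $W\cap(C\times\R)$, and so $Y=K$. If $K$ is a band and $g_j$ is one of the functions bounding it, then $y-g_j(x)$ is continuous and nowhere zero on $Y$. It therefore has the same sign on all of $Y$ as on $K$, and again $Y=K$. This proves (2).
\end{proof}

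\section{Proof of the main results}\label{sec:main}

\subsection{The filtration $\Omega'$}
Let $\cG$ be a collection of definable sets, possibly in different spaces $\R^m$. Denote by $\langle\cG\rangle$ the smallest collection that contains $\cG$ and is closed under the following operations:
\begin{enumerate}
\item[(a)] complements, and finite unions of subsets of the same space;
\item[(b)] $X\mapsto\pi_{m-1}(X)$ for $X\subset\R^m$ with $m\ge1$, and $X\mapsto X\times\R$;
\item[(c)] passing from a set to one of its connected components.
\end{enumerate}
It consists of definable sets, by (A), and it is closed under finite intersections. The operation $X\mapsto\R\times X$ is deliberately left out.

\begin{defi}
A set $X\subset\R^\ell$ belongs to $\Omega'_{\cF,D}$ if $\ell\le\cF$ and $X\in\langle\cG\rangle$ for some collection $\cG\subset\Omega_{\cF,D}$ with at most $D$ members. We call the members of $\cG$ \emph{generators} for $X$.
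\end{defi}

\begin{lem}\label{lem:hull}
Let $X\in\langle\cG\rangle$.
\begin{enumerate}
\item $\R\times X\in\langle\{\R\times A:A\in\cG\}\rangle$.
\item Let $\cC$ be a cellular decomposition. If every member of $\cG$ is a union of cells of one of the induced decompositions $\cC_m$, then so is $X$.
\end{enumerate}
\end{lem}

\begin{proof}
In each case it suffices to check that the stated property of $X$ is preserved by (a)--(c).

For (1), left multiplication by $\R$ commutes with the operations in (a) and (b). The components of $\R\times X$ are the products of $\R$ with the components of $X$.

For (2), operation (a) preserves the property because $\cC_m$ is a partition. So does (b), because the cells of $\cC_{m+1}$ project onto cells of $\cC_m$. So does (c), because cells are connected.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Taking $\cG=\{X\}$ and using (P2), we get $\Omega_{\cF,D}\subset\Omega'_{\cF,D}$. Since $\Omega'$ increases in both indices, it is an FD-filtration.

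\medskip\noindent\textbf{Axioms (\#2)--(\#6).}
Axiom (\#2) is part of the definition, and (\#6) follows from the inclusion just noted. In (\#3), generators for $X$ also serve for $\pi_{\ell-1}(X)$, $X^c$ and $X\times\R$. For $\R\times X$, use Lemma~\ref{lem:hull}(1) and the fact that $\R\times A\in\Omega_{\cF+1,D}$ whenever $A\in\Omega_{\cF,D}$. For (\#4) and (\#5), pool the generators of the given sets. There are at most $\sum D_i$ of them, and all lie in $\Omega_{\max\cF_i,\sum D_i}$.

\medskip\noindent\textbf{Sharp cellular decomposition.}
Let $X_1,\dots,X_k\in\Omega'_{\cF,D}$ be subsets of $\R^\ell$. Pool their generators into a collection $\cG\subset\Omega_{\cF,D}$ with at most $kD$ members. By (P2), each $A\in\cG$ lies in some $\R^m$ with $m\le\cF$, and by (P3) we have $A\times\R^{\cF-m}\in\Omega_{2\cF,D}$.

Apply Theorem~\ref{thm:cells} to these subsets of $\R^\cF$, obtaining a decomposition $\cC$ and a constant $c=c(\cF)$. Each generator $A\subset\R^m$ is a union of cells of $\cC_m$. By Lemma~\ref{lem:hull}(2), the decomposition $\cC_\ell$ is compatible with $X_1,\dots,X_k$. It has at most
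\begin{equation}\label{eq:count}
c\,(kD)^{2^\cF-1}P_{2\cF+c}(cD)^\cF=\poly_\cF(D,k)
\end{equation}
cells. Since $\ell\le\cF$, each of them is a connected component of a set in $\Omega_{2\cF+c,cD}$, and so lies in $\Omega'_{2\cF+c,cD}$. Thus $\Omega'$ has \#CD.

\medskip\noindent\textbf{Axiom (\#1) and the comparison with $\Omega^*$.}
The case $k=1$ of the preceding argument gives the following.
\begin{enumerate}
\item[($*$)] Every $X\in\Omega'_{\cF,D}$ is a union of at most $\degree$ sets, each a connected component of a set in $\Omega_{2\cF+c,cD}$.
\end{enumerate}
Hence $X$ has at most $\degree$ connected components. This gives (\#1), so $(\cS,\Omega')$ is sharp. Statement ($*$) also shows that $\Omega'\le\Omega^*$.

Conversely, let $X=\bigcup_\alpha\pi_\ell(X_\alpha^\circ)\in\Omega^*_{\cF,D}$. If $X$ is empty, it lies in $\Omega_{\ell,1}\subset\Omega'_{\cF,D}$. Otherwise the sets $X_\alpha$ lie in $\Omega_{\cF,D}$, there are at most $D$ of them, and they generate $X$. Therefore $\Omega^*_{\cF,D}\subset\Omega'_{\cF,D}$, and the two filtrations are equivalent. \qed

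\begin{rem}
Statement ($*$) contains the polynomial bound of \cite[\S4]{BNZ} on the number of components of a set in $\Omega_{\cF,D}$, in any dimension. It also shows that, up to equivalence, the projections in the definition of $\Omega^*$ can be omitted.
\end{rem}

\begin{rem}
Suppose that $\Omega$ itself has \#CD and satisfies (\#4), as is the case for a weakly sharp filtration with \#CD in the sense of \cite{BNZ}. Run the argument above with $k=1$, using \#CD for $\Omega$ in place of Theorem~\ref{thm:cells}. By (P3), it writes any $X\in\Omega'_{\cF,D}$ as a union of at most $\degree$ cells in $\Omega_{\format,\degree}$. So $\Omega'\le\Omega$, and we recover the result of \cite{BNZ} that such an $\Omega$ is equivalent to a sharp filtration with \#CD.
\end{rem}

\end{document}
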